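\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\Place}{\textnormal{\textsc{Place}}}
\newcommand{\Reset}{\textnormal{\textsc{Reset}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}

\title{Fully-dynamic $\alpha+1$ Arboricity Decompositions\\ by Exchanges and Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic arboricity decomposition problem, the edges of a changing graph must be kept partitioned into few forests. Christiansen and Rotenberg showed that $\lfloor(1+\eps)\alpha\rfloor+2$ forests can be maintained in $\poly(\log n,\amax,\eps^{-1})$ amortised update time, where $\alpha$ is the current arboricity and $\amax$ bounds it throughout. We give a short, self-contained proof of this theorem with one forest fewer: a deterministic algorithm maintains $\lfloor(1+\eps)\alpha\rfloor+1$ forests in $O(\amax^3\eps^{-3}\log^3 n)$ amortised time. In particular, $\alpha+1$ forests can be maintained in $O(\amax^6\log^3 n)$ amortised time.

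The algorithm works directly on the forests. It has two operations, an exchange along a cycle and a truncation of edge levels, and its analysis has one invariant. The same argument gives an $\alpha+1$ out-orientation and an implicit colouring with $2\cdot2^{\alpha}$ colours.
\end{abstract}

\section{Introduction}
The \emph{arboricity} $\alpha$ of a graph is the least number of forests that partition its edges, and any partition of the edges into forests is called an \emph{arboricity decomposition}. Such a decomposition lets us solve a problem one forest at a time. For example, 2-colouring each of $k$ forests gives a proper $2^k$-colouring of the graph, and Henzinger, Neumann and Wiese~\cite{HNW} used this to answer colour queries in dynamic graphs. Every forest saved halves the number of colours, so we want to stay as close to $\alpha$ forests as possible while edges are inserted and deleted.

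\subparagraph{Dynamic arboricity decompositions:}
Christiansen and Rotenberg~\cite[Theorem~3]{CR} came within two forests of the optimum. For an initially empty $n$-vertex graph whose arboricity never exceeds $\amax$, they maintain $\lfloor(1+\eps)\alpha\rfloor+2$ forests in $O(\amax^6\eps^{-12}\log^6n)$ amortised update time. Their proof maintains a fractional orientation, cancels cycles in it, rounds it, and splits the result into pseudoforests. The pseudoforests are turned into forests by a dynamic version of the exchanges of Blumenstock and Fischer~\cite{BF20}. These exchanges reverse cycles and so damage the fractional orientation. The damage is located with heavy-light decompositions and repaired under a separate potential argument.

We show that none of these stages is needed. We give every edge a level. An edge that needs a forest takes the lowest level at which some forest can accept it, possibly displacing an edge of lower level. A deletion just removes the edge and is counted. When the deletions become numerous compared with the edges above some level, those edges are brought down to that level. The only outside tool in the proof is the dynamic trees of Sleator and Tarjan~\cite{ST}.

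\subsection{Results}
Throughout, $G$ is a simple graph on a fixed set $V$ of $n\ge2$ vertices. It starts with no edges and undergoes edge insertions and deletions. We write $\alpha$ for its \emph{current} arboricity, and $\amax\ge1$ for a given integer that $\alpha$ never exceeds. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For $0<\eps\le1$, a deterministic algorithm maintains an explicit partition of $E(G)$ into at most $\lfloor(1+\eps)\alpha\rfloor+1$ forests, in amortised time $O(\amax^2\eps^{-1}\log^2n)$ per insertion and $O(\amax^3\eps^{-3}\log^3n)$ per deletion. For $\eps=1/(\amax+1)$, this gives $\alpha+1$ forests in $O(\amax^6\log^3n)$ amortised update time.
\end{theorem}

This contains the decomposition theorem of~\cite{CR}, including its adaptivity to the current arboricity. (For $\eps>1$, run the algorithm with $\eps=1$.) Small changes to the algorithm give two further results.

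\begin{theorem}\label{thm:orient}
Within the same time bounds, one can maintain an explicit orientation of $G$ with maximum out-degree at most $\lfloor(1+\eps)\alpha\rfloor+1$.
\end{theorem}

\begin{corollary}\label{cor:colour}
Without any bound on the arboricity, one can maintain an implicit colouring of $G$ with $2\cdot2^{\alpha}$ colours, $O(\log^9n)$ amortised update time and $O((\alpha+1)\log n)$ query time.
\end{corollary}

Theorem~\ref{thm:orient} answers, with amortised bounds, the question in~\cite{CR} of whether out-degree $\alpha+1$ is attainable. Corollary~\ref{cor:colour} halves the $4\cdot2^\alpha$ colours used there. That paper also has a separate theorem on $\lfloor(1+\eps)\alpha\rfloor+2$ out-orientations with \emph{worst-case} update time, which we neither use nor reprove.

\subparagraph{Paper outline}
Section~\ref{sec:prelim} fixes notation and analyses a single exchange. Section~\ref{sec:forests} proves Theorem~\ref{thm:main}. Sections~\ref{sec:orient} and~\ref{sec:colour} derive Theorem~\ref{thm:orient} and Corollary~\ref{cor:colour}.

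\subsection{Related Work}
\subparagraph{Arboricity decompositions:}
Table~\ref{tab} lists dynamic algorithms that maintain the forests themselves. To our knowledge, the best previous update time for $\alpha+1$ forests is the $\tilde O(n^{3/4})$ of Christiansen, Holm, Rotenberg and Thomassen~\cite{CHRT}, for polylogarithmic $\amax$. Packings of trees, or of matroid bases, have been used to approximate the \emph{value} of the arboricity dynamically~\cite{dVC,dVG,AK}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Reference & Forests & Update time\\ \hline
Banerjee et al.~\cite{BRS} & $\alpha$ & $\tilde O(|E(G)|)$\\
Henzinger et al.~\cite{HNW} & $O(\alpha)$ & $O(\log^2n)$\\
Christiansen \& Rotenberg~\cite{CR} & $\lfloor(1+\eps)\alpha\rfloor+2$ & $O(\amax^6\eps^{-12}\log^6n)$\\
Christiansen et al.~\cite{CHRT} & $\amax+1$ & $\tilde O(n^{3/4})$ for polylogarithmic $\amax$\\ \hline
New (Thm.~\ref{thm:main}) & $\lfloor(1+\eps)\alpha\rfloor+1$ & $O(\amax^3\eps^{-3}\log^3n)$
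\end{tabular}
\caption{\label{tab}Dynamic arboricity decompositions. The table does not distinguish amortised from worst-case bounds.}
\end{table}

\subparagraph{Bounded out-degree orientations:}
Brodal and Fagerberg~\cite{BF99} introduced the dynamic orientation problem and maintained out-degree $O(\amax)$ in $O(\amax+\log n)$ amortised time. Out-degree $\amax+1$ is maintained in~\cite{CHRT} in $\tilde O(n^{5/7})$ time, again for polylogarithmic $\amax$.

\subparagraph{Other related work:}
Our algorithm combines three known ideas. Exchanges guided by levels come from the static push-relabel algorithms for matroid partition of Frank and Mikl\'os~\cite{FM} and Quanrud~\cite{Q}; see also the auction algorithm of Blikstad and Tu~\cite{BT}. Quanrud's work is the closest in technique: it uses level sets that span one another, and obtains approximations from $O(\eps^{-1}\log n)$ levels. Counting deletions per level and rebuilding lazily comes from dynamic set cover~\cite{AAGPS,BHN}. Adapting to $\alpha$ by giving successive groups of levels larger capacities appears in~\cite{HNW}. What we add is that the spanning condition survives deletions with a small additive error, and that truncating the levels clears this error without harming the levels below.

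\section{Preliminaries \& Warm-up}\label{sec:prelim}
Let $X$ and $Y$ be sets of vertex pairs. We say that $X$ \emph{spans} a pair if its two vertices are connected in $(V,X)$, and that $X$ spans $Y$ if it spans every pair in $Y$. The \emph{rank} $r(Y)$ is the number of edges in a spanning forest of $(V,Y)$, that is, $n$ minus the number of components.

\begin{observation}\label{obs:rank}
If $X$ spans $Y$, then $r(Y)\le|X|$. If $Y\subseteq E(G)$, then $|Y|\le\alpha\, r(Y)$.
\end{observation}
\begin{proof}
In the first case, $(V,X)$ has no more components than $(V,Y)$, so $r(Y)\le r(X)\le|X|$. In the second, $Y$ is a union of $\alpha$ forests, each with at most $r(Y)$ edges.
\end{proof}

\subparagraph{Exchanges in a single forest}
Suppose the edges of a forest $F$ have integer levels $\ell(\cdot)$, and let $F_{\ge h}$ consist of those of level at least $h$. To \emph{exchange} a new edge $e$ into $F$ at level $j$, we add $e$ with $\ell(e)=j$ and, if this closes a cycle, remove an edge of minimum level from that cycle. The result is again a forest.

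\begin{lemma}\label{lem:exchange}
If $F_{\ge j}$ does not span $e$, then exchanging $e$ into $F$ at level $j$ increases $|F_{\ge j}|$. Moreover, for every $h$, the size of $F_{\ge h}$ does not decrease, and $F_{\ge h}$ still spans everything it spanned before.
\end{lemma}
\begin{proof}
This is clear if no edge is removed, so suppose $f$ is removed. As $F_{\ge j}$ does not span $e$, the cycle has an edge of level below $j$, and hence $\ell(f)<j$. For $h>\ell(f)$, the set $F_{\ge h}$ loses nothing, and for $h=j$ it gains $e$. For $h\le\ell(f)$, it loses $f$ and gains $e$. It then contains the rest of the cycle, which spans $f$.
\end{proof}

\begin{lemma}[Sleator and Tarjan~\cite{ST}]\label{lem:ST}
A forest with weighted edges on at most $n$ vertices can be maintained deterministically under the following operations, in $O(\log n)$ time each: add an edge between two trees, remove an edge, test whether two vertices are connected, and find an edge of minimum weight on the path between two connected vertices.
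\end{lemma}

\section{Forests}\label{sec:forests}
The idea is to let each forest's edges of level at least $j$ span all edges of level above $j$. With more than $(1+\eps)\alpha$ forests doing so, the number of edges must fall geometrically from one level to the next, and so the levels soon run out. We make one more forest available every $O(\eps^{-1}\log n)$ levels. A bound on the levels then bounds both the number of forests and the running time.

\subsection{The algorithm}\label{sec:algo}
Set
\[
L=\lceil4\eps^{-1}\log n\rceil\qquad\text{and}\qquad k(j)=1+\lfloor j/L\rfloor .
\]
Since $1+x\ge2^x$ for $0\le x\le1$, we have $(1+\eps/2)^L\ge n^2$.

We keep disjoint forests $F_1,F_2,\dots$, initially empty, and call $F_i$ \emph{open} at level $j\ge0$ if $i\le k(j)$. Each edge $e$ of $G$ is either \emph{waiting} or \emph{placed}. A placed edge has a level $\ell(e)\ge0$ and lies in a forest that is open at this level. Let $E_j$ be the set of placed edges of level at least $j$. Each level $j$ also has a counter $d_j$, initially $0$. There are two operations:

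\begin{description}
\item[$\Place(e)$:] Find the least $j\ge0$ such that, for some $i\le k(j)$, the set $F_i\cap E_j$ does not span $e$. Exchange $e$ into $F_i$ at level $j$. The removed edge, if there is one, becomes waiting.
\item[$\Reset(j)$:] For each edge of $E_{j+1}$, lower its level to $j$ if its forest is open at level $j$, and otherwise remove it from its forest and make it waiting. Set $d_h=0$ for all $h\ge j$.
\end{description}
The level sought by $\Place$ exists, because $E_j$ is empty for large $j$. An update is handled as follows:
\begin{enumerate}
\item If $e$ is inserted, make it waiting. If $e$ is deleted, remove it from its forest and increment $d_0,\dots,d_{\ell(e)}$.
\item While some level $j$ has $d_j>\frac\eps2|E_{j+1}|$, call $\Reset(j)$.
\item While some edge $e$ is waiting, call $\Place(e)$.
\end{enumerate}
Step~2 terminates, since each reset sets a positive counter to zero. We show in Lemma~\ref{lem:count} that Step~3 terminates. At that point the forests partition $E(G)$.

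\subsection{Correctness}
The counter $d_j$ bounds how far the open forests are from spanning $E_{j+1}$. The sets $D_{j,i}$ below exist only in the analysis.

\begin{invariant}\label{inv}
For every level $j$, there are sets $D_{j,1},\dots,D_{j,k(j)}$ of vertex pairs, of total size at most $d_j$, such that $(F_i\cap E_j)\cup D_{j,i}$ spans $E_{j+1}$ for every $i\le k(j)$.
\end{invariant}
\begin{proof}
This holds initially, and adding a waiting edge does not affect it. We check the other changes.

\emph{Deleting $e$ from $F_i$.} Add $e$ to $D_{j,i}$ for each $j\le\ell(e)$ with $i\le k(j)$. The counter increments pay for this. No spanning set changes, and no $E_{j+1}$ grows.

\emph{Placing $e$ at level $j$.} By Lemma~\ref{lem:exchange}, every set $F_i\cap E_h$ still spans what it spanned before. The only edge that can enter $E_{h+1}$ is $e$, and only if $h<j$. In that case $F_i\cap E_h$ spans $e$ for every $i\le k(h)$, by the minimality of $j$.

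\emph{Resetting level $j$.} For $h\ge j$, the set $E_{h+1}$ becomes empty, so we may take every $D_{h,i}$ to be empty. For $h<j$, a forest $F_i$ that is open at level $h$ is also open at level $j$. It therefore loses no edges, and its lowered edges stay above level $h$. Thus $F_i\cap E_h$ is unchanged, and $E_{h+1}$ does not grow.
\end{proof}

\begin{lemma}\label{lem:height}
Let $K=\lfloor(1+\eps)\alpha\rfloor+1$, where $\alpha$ is the arboricity of the updated graph. Throughout Step~3, all levels are less than $KL$. In particular, $F_i$ is empty for $i>K$.
\end{lemma}
\begin{proof}
When Step~2 ends, $d_j\le\frac\eps2|E_{j+1}|$ for all $j$. This remains true during Step~3, since $\Place$ changes no counter and, by Lemma~\ref{lem:exchange}, decreases no $|E_{j+1}|$.

Let $j\ge(K-1)L$, so that $k(j)\ge K>(1+\eps)\alpha$. Observation~\ref{obs:rank}, Invariant~\ref{inv} and the disjointness of the forests give
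\begin{equation}\label{eq:key}
(1+\eps)|E_{j+1}|\;\le\;k(j)\,r(E_{j+1})\;\le\;\sum_{i=1}^{k(j)}\bigl(|F_i\cap E_j|+|D_{j,i}|\bigr)\;\le\;|E_j|+d_j .
\end{equation}
Hence $(1+\eps/2)|E_{j+1}|\le|E_j|$. Applying this $L$ times,
\[
|E_{KL}|\le(1+\eps/2)^{-L}\,|E_{(K-1)L}|\le|E(G)|/n^2<1 .
\]
Finally, only $F_1,\dots,F_K$ are open at levels below $KL$.
\end{proof}

\subsection{Analysis}
Let $\Kmax=\lfloor(1+\eps)\amax\rfloor+1$ and $H=\Kmax L=O(\amax\eps^{-1}\log n)$. Steps~1 and~2 raise no level, so by Lemma~\ref{lem:height} all levels are less than $H$ at all times.

\begin{lemma}\label{lem:count}
During a sequence of $a$ insertions and $b$ deletions, the resets lower or remove an edge at most $2Hb/\eps$ times in total, and $\Place$ is called at most $Ha+2H^2b/\eps$ times.
\end{lemma}
\begin{proof}
A call $\Reset(j)$ handles $|E_{j+1}|<2d_j/\eps$ edges and sets $d_j$ to zero. The counters are incremented at most $Hb$ times in total, which gives the first bound.

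For the second, consider the potential
\[
\Phi=\sum_{j\ge0}|E_j|=\sum_{e\text{ placed}}(\ell(e)+1).
\]
It starts at $0$, and by Lemma~\ref{lem:exchange} each call to $\Place$ increases it by at least $1$. It decreases only when an edge is deleted or handled by a reset, and then by at most $H$. Once the last update has been made to $G$, there are $a-b$ edges, so $\Phi\le H(a-b)$. The number of calls therefore never exceeds $H(a-b)+Hb+H\cdot2Hb/\eps$.
\end{proof}

\subsection{Implementing updates}\label{sec:impl}
We store $F_1,\dots,F_{\Kmax}$ using Lemma~\ref{lem:ST}, with the levels as weights. For each level below $H$, we store its counter, a doubly linked list of its edges, and the length of that list. The waiting edges are kept on a stack. The records of edges and of forest vertices are created on first use and found through balanced search trees, so no preprocessing of the vertices is needed.

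To carry out $\Place(e)$, note that the least level $j$ at which $F_i$ is open and $F_i\cap E_j$ does not span $e$ equals
\[
\begin{cases}
(i-1)L&\text{if $F_i$ does not span $e$,}\\
\max\{(i-1)L,\ \mu_i+1\}&\text{otherwise,}
\end{cases}
\]
where $\mu_i$ is the minimum level on the path in $F_i$ between the endpoints of $e$. We need an $i$ that minimises this value, and by Lemma~\ref{lem:height} it suffices to try $i\le\Kmax$. Thus $\Place$ takes $O(\Kmax\log n)$ time.

After an insertion, Step~2 can be skipped, since its condition was false when the previous update ended. After a deletion, it performs at most $H$ resets, and each test of its condition takes $O(H)$ time using suffix sums of the list lengths. A reset takes $O(H)$ time, plus $O(\log n)$ for each edge it handles; we lower a level by removing the edge and adding it again. So Steps~1 and~2 take $O(\log n)$ time per insertion, $O(H^2)$ time per deletion, and $O(\log n)$ time per edge handled by a reset.

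\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
After each update the forests partition $E(G)$, and by Lemma~\ref{lem:height} only the first $\lfloor(1+\eps)\alpha\rfloor+1$ of them can be non-empty. By Lemma~\ref{lem:count} and Section~\ref{sec:impl}, the total time for $a$ insertions and $b$ deletions is
\[
O\bigl((Ha+H^2b/\eps)\,\Kmax\log n\bigr)
=O\bigl(a\cdot\amax^2\eps^{-1}\log^2n+b\cdot\amax^3\eps^{-3}\log^3n\bigr).
\]
If $\eps=1/(\amax+1)$, then $\eps\alpha<1$ and so $\lfloor(1+\eps)\alpha\rfloor=\alpha$.
\end{proof}

We leave open whether $\alpha+1$ forests can be maintained in $\poly(\log n,\amax)$ worst-case time.

\section{Orientations}\label{sec:orient}
For orientations, we replace the forests by slots that hold one edge each.

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Give each vertex $v$ slots $(v,1),(v,2),\dots$, where $(v,i)$ is open at level $j$ if $i\le k(j)$. A placed edge occupies a slot that is open at its level and belongs to one of its endpoints. The edge is directed away from that endpoint. Now $\Place(e)$ finds the least $j$ such that some slot at an endpoint of $e$ is open at level $j$ and holds no edge of $E_j$. It puts $e$ in that slot at level $j$, and the previous occupant, if any, becomes waiting. As before, this increases $|E_j|$ and decreases no $|E_h|$. The rest of the algorithm is unchanged, with ``slot'' for ``forest''.

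Let $U_j$ be the set of endpoints of the edges in $E_{j+1}$. The invariant is now that, for each $j$, there is a set $D_j$ of at most $d_j$ slots such that every slot $(v,i)$ with $v\in U_j$ and $i\le k(j)$ holds an edge of $E_j$ or belongs to $D_j$. When $e$ is deleted, we add its slot to $D_0,\dots,D_{\ell(e)}$. A call $\Place(e)$ only raises the level held in a slot, and it adds $e$ to $E_{h+1}$ only if all slots open at level $h$ at both endpoints hold edges of $E_h$. A call $\Reset(j)$ empties $U_h$ for $h\ge j$. For $h<j$, it does not enlarge $U_h$, and it does not change which slots open at level $h$ hold edges of $E_h$. So the invariant is preserved.

Since $|E_{j+1}|\le\alpha|U_j|$, every $j$ with $k(j)>(1+\eps)\alpha$ satisfies
\[
(1+\eps)|E_{j+1}|\le k(j)\,|U_j|\le|E_j|+d_j .
\]
With this in place of~\eqref{eq:key}, the proofs of Lemmas~\ref{lem:height} and~\ref{lem:count} go through. Hence each vertex uses only its first $\lfloor(1+\eps)\alpha\rfloor+1$ slots. A call to $\Place$ inspects at most $2\Kmax$ slots, so the time bounds also carry over.
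\end{proof}

\section{Dynamic Colouring}\label{sec:colour}
An \emph{implicit} colouring answers queries for the colour of a vertex, and the answers given between two updates must agree with one proper colouring. A forest has an implicit 2-colouring with $O(\log n)$ time per edge insertion, edge deletion and query: store it in top trees~\cite{AHLT} and return the parity of the distance to the root~\cite{HNW}. To avoid assuming a bound on $\alpha$, we cap the levels.

\begin{proof}[Proof of Corollary~\ref{cor:colour}]
Set $\Kmax=\lceil\log n\rceil$, $\eps=1/\Kmax$ and $H=\Kmax L$. Run the algorithm of Section~\ref{sec:algo} with one change: if $\Place(e)$ finds no suitable level below $H$, it \emph{parks} $e$ at level $H$, outside all forests. Parked edges count as placed, and $\Reset(j)$ with $j<H$ makes them waiting.

When $e$ is parked, $F_i\cap E_h$ spans it for all $h<H$ and $i\le k(h)$. Parking also decreases no $|E_h|$ and increases $\Phi$. Hence the proofs of Invariant~\ref{inv} and Lemma~\ref{lem:height} still apply, and so does that of Lemma~\ref{lem:count} with $H+1$ in place of $H$. The amortised update time is $O(H^2\eps^{-1}\Kmax\log n)=O(\log^9n)$, including the upkeep of a 2-colouring of each forest.

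If $\alpha<\Kmax$, then $\lfloor(1+\eps)\alpha\rfloor=\alpha$, so by Lemma~\ref{lem:height} no edge is parked and only the first $\alpha+1$ forests are used. Thus, if some edge is parked, then $\alpha\ge\Kmax$ and $n\le2^\alpha$, and we colour each vertex by its own name. Otherwise, $E(G)$ is partitioned by the first $\min\{\Kmax,\alpha+1\}$ forests. We then colour a vertex by the list of its colours in the forests up to the last non-empty one. This colouring is proper, uses at most $2^{\alpha+1}$ colours, and is queried in $O((\alpha+1)\log n)$ time.
\end{proof}

\end{document}
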